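\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Real-rooted independence polynomials]{On recursively built trees with real-rooted independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The independence polynomial $I(G,x)$ counts the independent sets of a graph $G$ by size. Bencs proved that it is real-rooted for every stable-path tree of a claw-free graph, and in particular for the Fibonacci trees. We replace claw-freeness by a balance condition on bipartite induced subgraphs. For recursively built graphs, this condition is necessary and sufficient for real-rootedness under all weights that respect the recursion. It contains the theorems of Chudnovsky--Seymour and Bencs, and it gives infinitely many real-rooted trees that are not stable-path trees of claw-free graphs.

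We also classify, without weights, all recursions of Fibonacci type. If $T_n$ is obtained by joining a new root to the roots of the trees $T_{n-a}$, $a\in A$, then the sequence can be eventually real-rooted if and only if $A=\{d,2d,\dots,kd\}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $i_k(G)$ be the number of independent sets with $k$ vertices in a graph $G$, and let
\[
I(G,x)=\sum_{k\ge0}i_k(G)x^k .
\]
We call $G$ \emph{real-rooted} if all zeros of $I(G,x)$ are real. This property implies that $(i_k(G))$ is log-concave and unimodal, so it has been studied together with the unimodality problem for trees (for recent work on that problem see \cite{FLNYZ,LVZ}). Levit and Mandrescu \cite{LM}, and later Galvin and Hilyard \cite[Problem 6.1]{GH}, asked which trees are real-rooted.

Chudnovsky and Seymour \cite{CS} proved that claw-free graphs are real-rooted. Bencs \cite[Corollary 3.1]{B} deduced the same for their stable-path trees, which include the centipedes, the caterpillars with two leaves at each spine vertex, and the Fibonacci trees. Further families have been obtained from graph products; see \cite{Zhu,LTZ} and the introduction of \cite{LT}. These results give sufficient conditions. An exact criterion is known for the weighted polynomial
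\[
I(G,w,x)=\sum_{J\text{ independent}}\ \prod_{v\in J}(w_vx).
\]
It is real-rooted for all $w\ge0$ if and only if $G$ is claw-free (Engstr\"om \cite{E}, Leake and Ryder \cite{LR}). Among trees, however, this criterion admits only the paths.

We prove an exact criterion that covers both the claw-free graphs and the recursively built trees. The idea is to give all copies of a vertex the same weight.

\begin{Def}
A \emph{scheme} consists of graphs $G_1,\dots,G_s$, called \emph{blocks}, with disjoint vertex sets $V_1,\dots,V_s$, of subsets $S_i\subseteq V_i$, and of integers $a_{vj}\ge0$ for $v\in V_i$ and $j<i$. The graph $\hG_i$ is built from its \emph{top block} $G_i$ as follows. For each $v\in V_i$ and $j<i$ take $a_{vj}$ new copies of $\hG_j$, and join $v$ to all vertices of $S_j$ in the top block of each copy. We say that these copies \emph{hang on} $v$.

Every vertex of $\hG_i$ is a copy of an element of $V=\bigcup_jV_j$, its \emph{type}. For $X\subseteq V$, let $\hG_i[X]$ be the subgraph induced by the vertices whose type is in $X$. The scheme is \emph{balanced} if, for all $i$ and $X$, the two colour classes of each bipartite component of $\hG_i[X]$ differ in size by at most one.
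\end{Def}

A function $w:V\to[0,\infty)$ gives each vertex of $\hG_i$ the weight of its type.

\begin{Th}\label{th:main}
A scheme is balanced if and only if $I(\hG_i,w,x)$ is real-rooted for every $i$ and every $w:V\to[0,\infty)$. In that case every stable-path tree of $\hG_i$ from a vertex of its top block is real-rooted.
\end{Th}

A scheme with one block is balanced exactly when the block is claw-free, since the connected bipartite claw-free graphs are the paths and the even cycles. So the case $s=1$ consists of the theorems of \cite{CS,E,LR} and \cite[Corollary 3.1]{B}. At the other extreme, every rooted tree comes from a scheme whose blocks are single vertices. This case gives real-rooted trees that are not stable-path trees of claw-free graphs (Proposition~\ref{pro:new}).

For recursions of Fibonacci type we get an exact answer without weights. Write $[T_1,\dots,T_d]$ for the rooted tree obtained by joining a new root to the roots of disjoint copies of $T_1,\dots,T_d$. Let $A$ be a multiset of $k\ge1$ positive integers with maximum $m$. A sequence $(T_n)_{n\ge0}$ of rooted trees is \emph{$A$-recursive} if $T_n=[T_{n-a}:a\in A]$ for all $n\ge m$; its first $m$ terms are arbitrary. The standard example is
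\[
F^A_n=[F^A_{n-a}:a\in A,\ a\le n]\qquad(n\ge0),
\]
and $A=\{1,2\}$ gives the Fibonacci trees.

\begin{Th}\label{th:fib}
\leavevmode
\begin{enumerate}
\item If $A=\{d,2d,\dots,kd\}$ for some $d\ge1$, then every $F_n^A$ is real-rooted.
\item Let $A$ be any other multiset, and let $(T_n)$ be $A$-recursive. Then for every large $n$, at least one of $T_{n+1},\dots,T_{n+3m}$ is not real-rooted. If $a+b\in A$ for some $a,b\in A$, then only finitely many $T_n$ are real-rooted.
\end{enumerate}
\end{Th}

Part (1) is proved in \cite{B} for $k=2$ and is mentioned there for general $k$. Part (2) shows that this list is complete.

\subsection{Methods and motivations}
The proof of Theorem~\ref{th:main} counts zeros in an interval $(-t,0]$, as in the theory of compatible polynomials in \cite{CS}. We show that the relevant difference of two such counts equals the difference between the colour classes of one bipartite component. Connected bipartite induced subgraphs and the sizes of their colour classes also appear in Bencs's Christoffel--Darboux identities \cite{B2}, which give another proof of the claw-free case.

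For Theorem~\ref{th:fib} we use normal families, following the work on regular trees in \cite{PR,BBGPR}. There the recursion is a map in one variable, while ours has $m$ variables. We show that real-rootedness forces a fixed point of this map to be attracting for all $x$ off the negative axis. This is a condition on the polynomial $1+\sum_{a\in A}z^a$, and it leads to a regular graph with least eigenvalue greater than $-2$.

\subsection{Notation}
We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. A \emph{limb} of a rooted tree is a vertex together with all its descendants. For a tree $T$ with root $r$, put $R(T)=I(T,x)/I(T-r,x)$. The identity $I(G,x)=I(G-v,x)+xI(G-N[v],x)$ gives
\begin{equation}\label{eq:R}
R([T_1,\dots,T_d])=1+\frac{x}{R(T_1)\cdots R(T_d)} .
\end{equation}
By induction, $I(T,x)$ is the product of $R(T')$ over all limbs $T'$ of $T$.

\subsection{Organization of the paper}
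Section~\ref{sec:main} proves the equivalence in Theorem~\ref{th:main}. Section~\ref{sec:ap} applies it to stable-path trees and to other trees, Section~\ref{sec:fib} proves Theorem~\ref{th:fib}, and Section~\ref{sec:final} describes what remains open.

\section{Balanced schemes}\label{sec:main}

Let $\U$ be the multiplicative group of the rational functions
\[
f(x)=c\prod_j(x+\beta_j)^{e_j},\qquad c>0,\quad\beta_j\ge0,\quad e_j\in\mathbb Z.
\]
For $t>0$ put $\nu_t(f)=\sum_{\beta_j<t}e_j$. This is the number of zeros minus the number of poles in $(-t,0]$. Clearly $\nu_t(fg)=\nu_t(f)+\nu_t(g)$.

\begin{Lemma}\label{lem:phase}
Let $f\in\U$ satisfy $|\nu_t(f)|\le1$ for all $t>0$. Then $1+f\in\U$, and $\nu_t(1+f)\in\{0,\nu_t(f)\}$ for all $t>0$.
\end{Lemma}

\begin{proof}
The function $\arg f=\sum_je_j\arg(x+\beta_j)$ is bounded and harmonic in the upper half-plane. Apart from finitely many points, its boundary values are $0$ on the positive axis and $\pi\nu_t(f)$ at $-t$. By the Poisson formula, $|\arg f|<\pi$ in the upper half-plane. Hence $1+f$ has no non-real zero. It is also positive on $(0,\infty)$ and has the same poles as $f$, so it lies in $\U$.

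The principal argument of $1+f$ lies between $0$ and $\arg f$. Taking boundary values, we see that the integer $\nu_t(1+f)$ lies between $0$ and $\nu_t(f)$ for all but finitely many $t$. Both functions of $t$ are left-continuous, so this holds for all $t$.
\end{proof}

Fix a scheme and positive weights $w$. For $v\in V_i$ and $H\subseteq V_i$ put
\[
\Pi_j=\frac{I(\hG_j,w,x)}{I(\hG_j-S_j,w,x)},\qquad
\omega_v=w_vx\prod_{j<i}\Pi_j^{-a_{vj}},\qquad
Z(H)=\sum_{J}\prod_{v\in J}\omega_v ,
\]
where $S_j$ is removed from the top block only, and $J$ runs over the independent subsets of $H$. Let $\hH$ be the subgraph of $\hG_i$ induced by $H$ and the copies that hang on its vertices. Grouping independent sets by their intersection with the top block gives
\begin{equation}\label{eq:Z}
I(\hH,w,x)=Z(H)\prod_{v\in H}\prod_{j<i}I(\hG_j,w,x)^{a_{vj}},\qquad
\Pi_i=\frac{Z(V_i)}{Z(V_i\setminus S_i)} .
\end{equation}

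Call $H\subseteq V_i$ \emph{regular} if $\omega_v\in\U$ for all $v\in H$, if $Z(K)\in\U$ for all $K\subseteq H$, and if
\begin{equation}\label{eq:dich}
\nu_t(Z(K))\in\bigl\{\nu_t(Z(K-v)),\ \nu_t(\omega_v)+\nu_t(Z(K\setminus N[v]))\bigr\}
\end{equation}
whenever $v\in K\subseteq H$ and $t>0$.

\begin{Lemma}\label{lem:layers}
Let $H$ be regular, $S\subseteq H$ and $t>0$. There is a set $L\subseteq H$ with a partition into independent sets $J_0,J_1,\dots$ such that
\begin{enumerate}
\item $J_0=L\cap S$, and each vertex of $J_{h+1}$ has a neighbour in $J_h$;
\item every edge inside $L$ joins two consecutive sets $J_h$ and $J_{h+1}$;
\item $\displaystyle\nu_t\Bigl(\frac{Z(H)}{Z(H\setminus S)}\Bigr)=\sum_h(-1)^h\sum_{u\in J_h}\nu_t(\omega_u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $|H|$. If $S=\emptyset$, take $L=\emptyset$. Otherwise apply \eqref{eq:dich} repeatedly, each time to a vertex of $S$ that has not yet been removed, until none is left. The vertices at which we use the second alternative form an independent set $J_0\subseteq S$. With $H'=H\setminus S$ and $S'=N(J_0)\cap H'$ we obtain
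\[
\nu_t(Z(H))=\sum_{u\in J_0}\nu_t(\omega_u)+\nu_t(Z(H'\setminus S')),
\]
that is,
\[
\nu_t\Bigl(\frac{Z(H)}{Z(H')}\Bigr)=\sum_{u\in J_0}\nu_t(\omega_u)-\nu_t\Bigl(\frac{Z(H')}{Z(H'\setminus S')}\Bigr).
\]
Let $J_1,J_2,\dots$ be the sets given by induction for $(H',S')$. Then $J_1\subseteq S'$, while $J_2,J_3,\dots$ avoid $S'$ and so contain no neighbour of $J_0$.
\end{proof}

\begin{Pro}\label{pro:suff}
If the scheme is balanced, then every $H\subseteq V_i$ is regular, and $I(\hH,w,x)$ is real-rooted.
\end{Pro}

\begin{proof}
By \eqref{eq:Z} it suffices to prove regularity. We use induction on $i$, and for fixed $i$ on $|H|$. The sets $V_j$ with $j<i$ are regular, so $\Pi_j\in\U$ for $j<i$, and hence $\omega_v\in\U$ for $v\in V_i$. Also $Z(\emptyset)=1$. For $v\in H$ we have
\[
Z(H)=Z(H-v)(1+f),\qquad f=\omega_v\frac{Z(H\setminus N[v])}{Z(H-v)}\in\U .
\]
By Lemma~\ref{lem:phase} it is enough to show that $|\nu_t(f)|\le1$ for each $t>0$.

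Fix $t$. Apply Lemma~\ref{lem:layers} to $(V_j,S_j)$ for each $j<i$, obtaining sets $L_j$, and to $(H-v,N(v)\cap H)$, obtaining a set $L$. Put
\[
X=\{v\}\cup L\cup L_1\cup\dots\cup L_{i-1}.
\]
We claim the following for each $j<i$. If a new vertex $y$ is joined to $S_j\cap X$ in the top block of $\hG_j[X]$, then the component of $y$ is bipartite, and the sum of $(-1)^{\operatorname{dist}(y,z)-1}$ over its vertices $z\ne y$ equals $\nu_t(\Pi_j)$.

Indeed, the vertices of the $h$-th set of $L_j$ are at distance $h+1$ from $y$, and $\{y\}\cup L_j$ induces a bipartite graph. By induction on $j$, the parts of the component that hang on $L_j$ keep it bipartite. Moreover, a vertex $u$ of the $h$-th set, together with the parts hanging on it, contributes
\[
(-1)^h\Bigl(1-\sum_{l<j}a_{ul}\,\nu_t(\Pi_l)\Bigr)=(-1)^h\nu_t(\omega_u)
\]
to the sum. The claim now follows from Lemma~\ref{lem:layers}(3).

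The same count shows that the component of $v$ in $\hG_i[X]$ is bipartite, and that the size of the class of $v$ minus the size of the other class is
\[
\nu_t(\omega_v)-\nu_t\Bigl(\frac{Z(H-v)}{Z(H\setminus N[v])}\Bigr)=\nu_t(f).
\]
Since the scheme is balanced, $|\nu_t(f)|\le1$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{th:main}]
For a balanced scheme, Proposition~\ref{pro:suff} covers positive weights. Nonnegative weights follow by Hurwitz's theorem.

Conversely, let $C$ be a bipartite component of $\hG_i[X]$ whose classes have sizes $p$ and $q$, where $|p-q|\ge2$. After passing to the smallest copy of some $\hG_j$ that contains $C$, we may assume that $C$ meets the top block of $\hG_i$.

The degree of a vertex in $C$ depends only on its type. Indeed, a type in $V_i$ occurs only once. A vertex of $C$ of type $\tau\in V_j$, $j<i$, lies in the top block of a copy of $\hG_j$. The vertex on which this copy hangs belongs to $C$, because $C$ is connected and meets the top block of $\hG_i$. So the degree in question is the degree of $\tau$ in $\hG_j[X]$, plus one if $\tau\in S_j$. Denote it by $d(\tau)$.

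Put $w_\tau=M^{d(\tau)}$ for the types occurring in $C$, and $w_\tau=0$ for the others. Then $I(C,w,x)$ divides $I(\hG_i,w,x)$. The degree sum of an independent set of $C$ is at most $|E(C)|$, with equality only for the two colour classes. Therefore
\[
M^{-|E(C)|}I(C,w,x)\longrightarrow x^p+x^q\qquad(M\to\infty).
\]
The limit has a non-real zero. By Hurwitz's theorem, so does $I(C,w,x)$ for large $M$.
\end{proof}

\section{Applications of balanced schemes}\label{sec:ap}

\subsection{Stable-path trees}
We recall the construction in \cite{B}, which goes back to Scott and Sokal \cite{SS}. Order the neighbours of a vertex $u$ of $G$ arbitrarily as $u_1,\dots,u_d$. A \emph{stable-path tree} of $(G,u)$ is a tree $[T_1,\dots,T_d]$ in which $T_l$ is a stable-path tree of $(G-\{u,u_1,\dots,u_{l-1}\},u_l)$. These are the trees $T^\sigma_{G,u}$ of \cite{B}. They depend only on the component of $u$, and by \cite[Theorem 2.5]{B} each of them satisfies
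\begin{equation}\label{eq:spt}
R(T)=\frac{I(G,x)}{I(G-u,x)} .
\end{equation}

\begin{proof}[Proof of the last statement of Theorem~\ref{th:main}]
Call a pair $(\hH,u)$ \emph{admissible} if $u\in H\subseteq V_j$ for some $j$. Take an admissible pair and delete $u,u_1,\dots,u_{l-1}$. Deleting a vertex of a block cuts off all copies that hang on it. If $u_l\in H$, then its component is therefore a component of $\widehat{K}$, where $K=H\setminus\{u,u_1,\dots,u_{l-1}\}$. Otherwise $u_l$ lies in the top block of a copy of some $\hG_{j'}$ hanging on $u$. The deleted vertices of that copy also lie in its top block, so the component of $u_l$ is a component of $\widehat K$ for some $K\subseteq V_{j'}$.

Hence every limb $T'$ of our tree $T$ is a stable-path tree of an admissible pair. By \eqref{eq:spt}, \eqref{eq:Z} and Proposition~\ref{pro:suff} with $w=1$, we have $R(T')\in\U$. The product of these ratios is $I(T,x)$.
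\end{proof}

\subsection{Trees with real-rooted independence polynomial}
Let $T_1,\dots,T_s$ be rooted trees with $T_i=[T_j:j\in A_i]$, where $A_i$ is a multiset of indices smaller than $i$. This is a scheme with one-vertex blocks and $S_i=V_i$, in which the root of each copy of $T_i$ has type $i$. For $X\subseteq\{1,\dots,s\}$ define
\begin{equation}\label{eq:xi}
\xi_i=0\quad(i\notin X),\qquad \xi_i=1-\sum_{j\in A_i}\xi_j\quad(i\in X).
\end{equation}
For $i\in X$, the number $\xi_i$ is the difference between the colour classes of the component of the root in $T_i[X]$. So Theorem~\ref{th:main} takes the following form.

\begin{Cor}\label{cor:trees}
The polynomials $I(T_i,w,x)$ are real-rooted for all $i$ and all weights $w_1,\dots,w_s\ge0$ if and only if $|\xi_i|\le1$ for all $i$ and all $X$.
\end{Cor}

This applies to any rooted tree $T$, by listing its limbs up to isomorphism. Setting weights to zero isolates any given limb. So the corollary characterizes the rooted trees that are real-rooted under every weighting in which vertices with isomorphic limbs have equal weights.

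\begin{Pro}
Attach $a_j$ leaves to the $j$-th vertex of a path with $n$ vertices. Give the path arbitrary nonnegative weights, and give all attached leaves one common nonnegative weight. The tree is real-rooted for all such weightings if and only if there are $e_0,\dots,e_n\in\{0,1\}$ with $a_j=e_{j-1}+e_j$ for all $j$.
\end{Pro}

\begin{proof}
If the type of the leaves is not in $X$, all components are paths. Otherwise the components with an edge come from subpaths with their leaves. So balance means that the partial sums $\sigma_j=\sum_{l\le j}(-1)^l(1-a_l)$, $0\le j\le n$, differ pairwise by at most one. Equivalently, $\sigma_j=c+(-1)^j(\frac12-e_j)$ for a constant $c$ and some $e_j\in\{0,1\}$. Taking differences gives $a_j=e_{j-1}+e_j$.
\end{proof}

The centipedes and caterpillars of \cite{B} correspond to $e=0101\dots$ and $e=1111\dots$. The next family lies outside the scope of \cite[Corollary 3.1]{B}. Let $P$ be a path with $n\equiv4\pmod6$ vertices, rooted at an end, and put
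\begin{gather*}
Q_1=[K_1,P],\qquad Q_2=[Q_1,P],\qquad Q_3=[Q_2,Q_1,K_1],\\
Q_4=[Q_3,K_1],\qquad Q_5=[Q_4,Q_4,Q_3,K_1].
\end{gather*}
The tree $Q_5$ has $9n+27$ vertices and maximum degree $4$.

\begin{Pro}\label{pro:new}
The tree $Q_5$ is real-rooted. For no choice of root is it a stable-path tree of a claw-free graph.
\end{Pro}

\begin{proof}
Fix $X$. The values \eqref{eq:xi} of the limbs of $P$ lie in $\{0,1\}$. Let $\lambda$ and $\rho$ be the values of $K_1$ and $P$, and let $\xi_j$ be the value of $Q_j$. We obtain in turn:
\begin{itemize}
\item $\xi_1\in\{0,1-\lambda-\rho\}$, so $|\xi_1|\le1$ and $\xi_1+\lambda,\ \xi_1+\rho\in\{0,1\}$;
\item $\xi_2\in\{0,1\}$, and $\xi_1+\xi_2\in\{\xi_1,1-\rho\}\subseteq[-1,1]$;
\item $\xi_2+\xi_1+\lambda\in[0,2]$, so $|\xi_3|\le1$;
\item $\sigma:=\xi_3+\lambda\in\{\lambda,1-\xi_1-\xi_2\}\subseteq[0,2]$, so $|\xi_4|\le1$;
\item $2\xi_4+\sigma\in\{\sigma,2-\sigma\}\subseteq[0,2]$, so $|\xi_5|\le1$.
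\end{itemize}
By Corollary~\ref{cor:trees}, $Q_5$ is real-rooted.

Wherever we put the root, one of the two copies of $Q_4$ remains a limb. A limb of a stable-path tree of $G$ is a stable-path tree of an induced subgraph of $G$. So it suffices to refute the assumption that $Q_4$ is a stable-path tree of $(G,g)$ with $G$ claw-free.

Let $g_1$ and $g_2$ be the neighbours of $g$ that give $Q_3$ and $K_1$. Then $g_2$ has no neighbour outside $\{g,g_1\}$. Put $H=G-N[g]$ and $S=N(g_1)\cap V(H)$. The tree $Q_3$ is a stable-path tree of a pair $(G',g_1)$, where $G'-g_1$ is $H$, possibly with $g_2$ added as an isolated vertex. Comparing \eqref{eq:R} and \eqref{eq:spt} for $Q_3$ gives
\[
(1+x)R(Q_1)R(Q_2)=(1+x)^\varepsilon\,\Phi,\qquad \Phi=\frac{I(H,x)}{I(H-S,x)},\quad\varepsilon\in\{0,1\}.
\]
Apply Lemma~\ref{lem:layers} to $(V(H),S)$ in the balanced one-block scheme $G$. The set $\{g,g_1\}\cup L$ induces a connected bipartite claw-free graph in which $g$ has degree one, that is, a path starting at $g$. Hence $\nu_t(\Phi)\in\{0,1\}$ for all $t$. In particular $\Phi$ has only simple poles, and $\Phi=O(x)$ at infinity. On the other hand, \eqref{eq:R} gives
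\[
R(Q_1)R(Q_2)=1+\frac{x(2+x)}{(1+x)R(P)} .
\]
The values at $-1$ of the independence polynomials of the paths with $0,1,2,\dots$ vertices are $1,0,-1,-1,0,1$, repeated periodically. Since $n\equiv1\pmod3$, we have $R(P)(-1)=0$. Since $n$ is even, $R(P)$ has a finite positive limit at infinity. So $\Phi$ has a multiple pole at $-1$ if $\varepsilon=1$, and $\Phi$ grows like $x^2$ if $\varepsilon=0$. Both are impossible.
\end{proof}

\section{Recursions of Fibonacci type}\label{sec:fib}

Put
\[
A(z)=\sum_{a\in A}z^a,\qquad B(z)=1+A(z),\qquad
\Sigma=\Bigl\{-u:\ u\ne0,\ |\arg u|<\frac{\pi}{k+1}\Bigr\}.
\]

\begin{Pro}\label{pro:dyn}
Let $(T_n)$ be $A$-recursive. Suppose that $T_{n-3m+1},\dots,T_n$ are all real-rooted for every $n$ in an infinite set $\mathcal N$. Then $B(z)\notin\Sigma$ whenever $|z|\le1$.
\end{Pro}

\begin{proof}
\emph{Step 1: the fixed point.}
By \eqref{eq:R}, the ratios $R_n=R(T_n)$ satisfy $R_n=1+x/\prod_{a\in A}R_{n-a}$ for $n\ge m$. Let $R_*(x)$ be the solution of $R^k(R-1)=x$ with $R_*(0)=1$. The critical values of $R^k(R-1)$ lie in $(-\infty,0]$. So for small $\epsilon>0$, the function $R_*$ is holomorphic and nonzero on $\Omega=\C\setminus(-\infty,-\epsilon]$. Put $p(x)=1-1/R_*(x)$. Then $x=p/(1-p)^{k+1}$, so $p$ is injective and vanishes only at $0$.

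The functions $y_n=R_n/R_*-1$ satisfy
\[
y_n=p\Bigl(\prod_{a\in A}(1+y_{n-a})^{-1}-1\Bigr).
\]
Write this as $Y_{n+1}=f_p(Y_n)$, where $Y_n=(y_n,\dots,y_{n-m+1})$. We have $f_p(0)=0$. The derivative $L_p$ of $f_p$ at $0$ is nilpotent for $p=0$. For $p\ne0$ its eigenvalues are the numbers $1/z$, where $z$ runs over the $m$ roots of $1+pA(z)$.

Let $\Omega_1$ be the component containing $0$ of the open set of those $x\in\Omega$ for which $L_{p(x)}$ has spectral radius less than $1$. Near each point of $\Omega_1$, the maps $f_{p(x)}$ uniformly contract a fixed ball around $0$ in a suitable norm. Our aim is to show that $\Omega_1=\Omega$.

\smallskip
\emph{Step 2: convergence.}
Since $Y_{m-1}$ vanishes at $x=0$, we may choose $\epsilon$ so that $Y_n\to0$ exponentially fast and uniformly on $|x|\le\epsilon$. For $j\ge2m$ we have
\begin{equation}\label{eq:rec}
I(T_j,x)=\prod_{a\in A}I(T_{j-a},x)+x\prod_{a,b\in A}I(T_{j-a-b},x),
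\end{equation}
and $R_j$ is this expression divided by its first product. So for large $n\in\mathcal N$, the functions $R_n,\dots,R_{n-m+1}$ omit $0$, $1$ and $\infty$ on $\C\setminus(-\infty,0]$. By Montel's theorem and the identity theorem, $Y_n\to0$ locally uniformly on $\Omega$ along $\mathcal N$. This has two consequences.
\begin{itemize}
\item[(a)] For each compact $E\subset\Omega$ there is $q_E<1$ such that $|Y_n|\le q_E^n$ on $E$ for all large $n\in\mathcal N$. This follows from the two-constants theorem and the exponential decay near $0$.
\item[(b)] For each compact subset of $\Omega_1$ there is $q<1$ such that $|Y_n|\le q^n$ on it for \emph{all} large $n$. Indeed, the orbit enters the contracted ball at some time in $\mathcal N$.
\end{itemize}

\smallskip
\emph{Step 3: the curve of eigenvalues.}
Suppose that $x_0\in\Omega$ is a boundary point of $\Omega_1$. The spectral radius at $x_0$ is $1$. Take a closed disc $E\subset\Omega$ centred at $x_0$. There are a point $x_1\in\Omega_1\setminus\{0\}$ in the interior of $E$ and a root $z_1$ of $1+p(x_1)A(z)$ such that $|z_1|q_E<1$.

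The set $\mathcal E=\{-1/p(x):x\in\Omega_1\setminus\{0\}\}$ is open and connected, and it contains the exterior of a disc. As polynomials are proper maps, each component of $\mathcal C=A^{-1}(\mathcal E)$ is mapped onto $\mathcal E$, and so it is unbounded. Since $\mathcal C$ contains the exterior of a disc, $\mathcal C$ is connected.

On $\mathcal C$ we regard $p=-1/A(z)$, $x=p/(1-p)^{k+1}\in\Omega_1$ and $Y_n$ as functions of $z$. Choose a connected open set $\mathcal C'$, with compact closure in $\mathcal C$, that contains all roots of $1+p(x_1)A(z)$. By (b) there are $q<1$ and $M$ such that $|z|\le M$ and $|Y_n|\le q^n$ on $\mathcal C'$ for all large $n$. Fix $r\ge2$ with $Mq^r<1$.

As in the Poincar\'e normal form, we construct a polynomial $\ell_z(Y)=\ell^{(1)}_z+\dots+\ell_z^{(r-1)}$, with $\ell_z^{(j)}$ homogeneous of degree $j$ and with coefficients in $\C(z)$, such that
\begin{equation}\label{eq:ell}
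z\,\ell_z(f_p(Y))=\ell_z(Y)+O(|Y|^r).
\end{equation}
For $\ell^{(1)}_z$ take a left eigenvector of $L_p$ with eigenvalue $1/z$. To find $\ell_z^{(j)}$ for $j\ge2$, we must invert the operator $g\mapsto z\,g\circ L_p-g$ on the forms of degree $j$. Its eigenvalues are the numbers $z/(\zeta_1\cdots\zeta_j)-1$ with $A(\zeta_1)=\dots=A(\zeta_j)=A(z)$. They tend to $-1$ as $z\to\infty$, so the operator is invertible over $\C(z)$. Remove from $\mathcal C'$ the finitely many points at which a coefficient of $\ell_z$ has a pole or $\ell_z^{(1)}$ vanishes. The remaining set $\mathcal C''$ is still connected.

\smallskip
\emph{Step 4: the contradiction.}
By \eqref{eq:ell}, consecutive terms of the sequence $z^n\ell_z(Y_n)$ differ by $O(|z|^nq^{rn})$, locally uniformly on $\mathcal C''$. Hence
\[
z^n\ell_z(Y_n)=c(z)+O(|z|^nq^{rn})
\]
with $c$ holomorphic on $\mathcal C''$. For $z$ near $z_1$, the left side tends to $0$ along $\mathcal N$, by (a) and $|z|q_E<1$. So $c$ vanishes identically, and $\ell_z(Y_n)=O(q^{rn})$ for every $z\in\mathcal C''$.

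For all but finitely many $x$ in a small disc around $x_1$, the $m$ roots of $1+p(x)A(z)$ are distinct and lie in $\mathcal C''$. The corresponding linear forms $\ell^{(1)}_z$ then form a basis, so $Y_n(x)=O(q^{rn})$. But all eigenvalues of $L_{p(x)}$ have modulus at least $1/M>q^r$. So in a suitable norm, $|f_{p(x)}(Y)|\ge\kappa|Y|$ near $0$ for some $\kappa>q^r$. This forces $Y_n(x)=0$ for all large $n$. As there are uncountably many such $x$, some $R_n$ equals $R_*$ identically. This is impossible, because for a rational function $R$ the degree of $R^k(R-1)$ is a multiple of $k+1$. Thus $\Omega_1=\Omega$.

\smallskip
\emph{Step 5: the sector.}
Let $u\ne0$ and $|\arg u|<\pi/(k+1)$. Then $x=u(1+u)^k$ lies in $\C\setminus(-\infty,0]$. We have $R_*(x)=1+u$, since this holds for $u>0$, and so $p(x)=u/(1+u)$. As $x\in\Omega_1$, we have $1+p(x)A(z)\ne0$ for $|z|\le1$. This says that $B(z)\ne-1/u$.
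\end{proof}

For the next lemma we need a theorem of Doob and Cvetkovi\'c \cite{DC} (see also \cite[Corollary 3.12.3]{BCN}): \emph{a connected regular graph with least adjacency eigenvalue greater than $-2$ is a complete graph or an odd cycle.}

\begin{Lemma}\label{lem:arith}
If $\gcd A=1$ and $B(z)\notin\Sigma$ whenever $|z|\le1$, then $A=\{1,2,\dots,k\}$.
\end{Lemma}

\begin{proof}
Write $B(z)=\sum_{j=0}^mb_jz^j$, where $b_0=1$. The image of the open unit disc is open and misses $\Sigma$, so it does not contain $0$. The product of the zeros of $B$ has modulus $1/b_m\le1$. Hence $b_m=1$ and all zeros lie on the unit circle, which gives $b_j=b_{m-j}$. The zeros are simple. Indeed, as $z$ approaches a multiple zero along the rays inside the disc, the limit of $\arg B(z)$ sweeps an open interval of length at least $2\pi$, so $B$ would take values in $\Sigma$.

Let $\omega^m=1$. By the symmetry of the coefficients, $B(\omega e^{i\theta})=e^{im\theta/2}g(\theta)$ with $g$ real-valued. Since $B$ avoids $\Sigma$, we have $g\ge0$ near $\theta=0$. Since the zeros are simple, $B(\omega)=g(0)>0$.

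The numbers $B(\omega)$ are the eigenvalues of the symmetric circulant matrix with first row $(2,b_1,\dots,b_{m-1})$. So this matrix is positive definite, and its $2\times2$ principal minors show that $b_j\in\{0,1\}$. It is therefore twice the identity plus the adjacency matrix of a $(k-1)$-regular graph on $\mathbb Z_m$ with least eigenvalue greater than $-2$. The graph is connected, because $\gcd A=1$. If it is complete, then $A=\{1,\dots,m\}$ and we are done.

Otherwise it is an odd cycle with $m\ge5$. Then $k=3$ and $B=(1+z^a)(1+z^b)$, where $a<b$ are coprime and $b\ge3$. As $\zeta$ runs over the solutions of $\zeta^b=-1$, the power $\zeta^a$ runs over $b$ equally spaced points of the unit circle. This set is closed under conjugation, and it avoids $-1$ because the zeros of $B$ are simple. So we can choose $\zeta$ with $\arg\zeta^a\in[2\pi/3,\pi)$, and then $\arg(1+\zeta^a)\in[\pi/3,\pi/2)$. Let $z\to\zeta$ along the circle, from the side on which $\arg(1+z^b)\to\pi/2$. Then $\arg B(z)$ tends to a limit in $[5\pi/6,\pi)$. Since $5\pi/6>3\pi/4$, we get $B(z)\in\Sigma$, a contradiction.
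\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fib}]
Let $d=\gcd A$. The terms whose indices lie in a fixed residue class modulo $d$ form an $(A/d)$-recursive sequence, and $F_n^A=F^{A/d}_{\lfloor n/d\rfloor}$. So we may assume that $d=1$.

For (1), fix $X$ in \eqref{eq:xi} and put $\xi_n=0$ for $n<0$. Then $\xi_n\in\{0,\,1-\xi_{n-1}-\dots-\xi_{n-k}\}$. By induction, all $\xi_n$ lie in $\{0,1\}$, and any $k+1$ consecutive terms contain at most one $1$. Corollary~\ref{cor:trees} applies, even with an arbitrary weight for each $n$.

The first statement of (2) follows from Proposition~\ref{pro:dyn} and Lemma~\ref{lem:arith}. For the second, let $c=a+b\in A$. Choose a non-real $\zeta$ for which the set $\mathcal Z=\{j\ge2m:I(T_j,\zeta)=0\}$ is nonempty, and let $j\in\mathcal Z$. Both products in \eqref{eq:rec} for $T_{j+c}$ contain $I(T_j,x)$, so $j+c\in\mathcal Z$. For $e\in A$, the two products for $T_{j+c+e}$ contain $I(T_{j+c},x)$ and $I(T_j,x)$ respectively, so $j+c+e\in\mathcal Z$. The numbers $c$ and $c+e$, $e\in A$, have greatest common divisor $1$. Hence $\mathcal Z$ contains all large integers.
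\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{th:main} does not extend to arbitrary assignments of types. The graph $K_{3,3}$ with a single type satisfies the balance condition, but its independence polynomial $2(1+x)^3-1$ has non-real zeros.

The weights cannot be dropped from the converse either. The spider with legs of lengths $2$, $2$ and $4$ is real-rooted \cite[Section 4]{B}. But for every choice of root, the limb types of its centre and of the three neighbours of the centre induce a subgraph that has a claw as a component. Thus the unweighted problem of \cite{LM,GH} remains open for general trees. We have solved its weighted version for all rooted trees, and its unweighted version for recursions of Fibonacci type.

Finally, suppose that $k\ge2$ and that no element of $A$ is a sum of two elements of $A$. In this case Theorem~\ref{th:fib} only shows that the trees with a non-real zero occur with bounded gaps. We do not know whether they always include all but finitely many $T_n$.

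\end{document}
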